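# Arbitrary topological edge states in planar Rydberg systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the positions of identical Rydberg atoms in a plane suffice to generate arbitrary topological band structures. The only ingredients are static homogeneous fields and dipolar exchange, which is kept at all distances. We prove that auxiliary atoms can impose any complex finite-range hopping matrix on a given finite or periodic array, to any accuracy. This yields bands of any Chern number and flatness, and any number of protected edge modes. On ten sites, it yields chiral motion without broadening and the first edge levels of a Laughlin state. The result is an existence theorem for the exchange model, with requirements beyond present experiments.

*Introduction.* Dipolar exchange couples the internal angular momentum of an excitation to its motion, and produces Chern bands once time reversal is broken [1]. Weber *et al.* [2] showed that static homogeneous fields suffice for this in a honeycomb array of Rydberg atoms. They found numerically band Chern numbers $|C|\le4$, a gap crossed by one chiral mode per edge, and a circulating but broadening wave packet on ten atoms.

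The underlying hopping phase has since been measured [3], and much effort has gone into improving the bands. Reported ratios of gap to bandwidth include 2.7 in a proposal for a fractional Chern insulator [4], 8.53 in a laser-addressed bilayer [5], and more than 10 for optically dressed molecules [6]. Laser-assisted exchange also gives very flat bands [7]. Closest to the present work, Eix *et al.* [8] optimize the positions of auxiliary atoms to obtain a homogeneous flux, and Jin *et al.* [9] use an auxiliary chain to mediate or cancel selected couplings. These works treat particular models. To our knowledge, it has remained open which Hamiltonians geometry alone can produce.

In this paper, we answer this question for the model of Ref. [2], without adding any local or time-dependent field. The answer implies that there is no bound on the Chern number, the flatness, or the number of edge modes. Our method draws on mediator gadgets [10, 11], their amplification by many mediators [12], and the synthesis of networks from rank-one elements [13]. Those constructions choose each coupling separately, whereas here all atoms interact through one fixed law. A related completeness theorem is known for Rydberg blockade constraints with adjustable detunings [14].

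*Setup.* Each atom has a state $|0\rangle$ and two excited states $|\pm\rangle$. With $\psi_i^\dagger=(|+\rangle\langle0|,\,|-\rangle\langle0|)_i$, a matrix $H$ defines the hard-core boson operator $\hat H=\sum_{ij}\psi_i^\dagger H_{ij}\psi_j$. For atoms separated by $\mathbf R_{ij}$ with polar angle $\phi_{ij}$, the model is

$$H_{ij}=\frac1{R_{ij}^3}\begin{pmatrix}-t_+&we^{-2i\phi_{ij}}\\ we^{2i\phi_{ij}}&-t_-\end{pmatrix},\qquad H_{ii}=Z=\begin{pmatrix}\mu/2&0\\0&-\mu/2\end{pmatrix}.\tag{1}$$

We use fixed units of length and energy and set $\hbar=1$. The dipole matrix elements give $w=3\sqrt{t_+t_-}$, and the states chosen in Ref. [2] have $t_+>t_->0$. The splitting $\mu$ is arbitrary.

We pass to Cartesian dipoles by defining

$$T(\mathbf R)=\frac{1-3\mathbf n\mathbf n^T}{R^3},\quad \mathbf n=\frac{\mathbf R}{R},\qquad F=\begin{pmatrix}-\sqrt{t_+}&\sqrt{t_-}\\-i\sqrt{t_+}&-i\sqrt{t_-}\end{pmatrix}.$$

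Multiplying out gives $H_{ij}=F^\dagger T(\mathbf R_{ij})F$. Hence

$$H=H[T],\qquad H[K]\equiv F^\dagger KF+Z,\tag{2}$$

where $F$ and $Z$ act on every atom, and $T$ is real symmetric with vanishing diagonal blocks.

*Effective Hamiltonians.* We fix a finite or doubly periodic array and call its atoms *sites*. Let $H_*$ be a Hermitian matrix on their states $|\pm\rangle$. In the periodic case, $H_*$ is periodic and of finite range. We call $H_*$ *realizable* if, for every $\varepsilon>0$, auxiliary atoms of the same kind can be added in the plane such that the Hamiltonian (1) of the whole array obeys

$$\big\|(H-i)^{-1}-(H_*-i)^{-1}\oplus0\big\|\le\varepsilon.\tag{3}$$

The auxiliary atoms are finite in number or, in the periodic case, periodic with an enlarged unit cell. As $\varepsilon\to0$, the spectrum and the isolated spectral subspaces in any bounded energy window approach those of $H_*$.

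**Theorem.**

(a) $H_*$ is realizable if and only if $H_*=H[K_*]$ with $K_*$ real symmetric.

(b) Let such an $H_*$ be periodic, and take finitely many compact intervals outside its spectrum. The array can be chosen so that, in addition, $H$ has no spectrum in these intervals and has the same total Chern number as $H_*$ below each of them.

(c) Let such an $H_*$ be finite, and take $\tau_0>0$. The array can be chosen so that, in addition, $\|e^{-i\hat H\tau}\Psi-e^{-i\hat H_*\tau}\Psi\|\le\varepsilon$ for $|\tau|\le\tau_0$. This holds for every normalized state $\Psi$ of the sites, with any number of excitations and all auxiliary atoms in $|0\rangle$.

The proof is given in Appendices A–E. It starts from the dark, tangentially polarized mode of a small ring of atoms [15]. Local potentials deform this mode so that it couples to the sites with prescribed strengths and decouples from all other rings. Each ring then adds one rank-one term to the effective Hamiltonian. Finally, every local potential is replaced by four pairs of atoms.

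Although $K_*$ is real, it produces arbitrary complex hopping. Given a Hermitian matrix $h$ with one orbital per site, we choose

$$(K_*)_{ij}=\frac1{2t_+}\begin{pmatrix}\operatorname{Re}h_{ij}&\operatorname{Im}h_{ij}\\-\operatorname{Im}h_{ij}&\operatorname{Re}h_{ij}\end{pmatrix}.$$

The columns of $F$ are orthogonal eigenvectors of each block, so

$$H[K_*]=\Big(h+\frac\mu2\Big)\oplus\Big(\frac{t_-}{t_+}\,\bar h-\frac\mu2\Big).\tag{4}$$

The $|+\rangle$ excitations thus hop according to $h$. Since $t_+>t_-$, subtracting a large constant from $h$ places them below all $|-\rangle$ states. We assume this shift and omit the resulting energy offset.

*Topological band structure.* Take the honeycomb lattice as the sites. For any integer $C$, there is a smooth unit vector field $\mathbf d(\mathbf k)$ such that the lower band of $\frac\Delta2[\mathbf d(\mathbf k)\cdot\boldsymbol\sigma-1]$ has Chern number $C$. Here the Pauli matrices act on the two sublattices. By Fejér's theorem, this matrix is uniformly approximated by trigonometric polynomials, that is, by finite-range Hamiltonians $h$. Their bands lie arbitrarily close to $-\Delta$ and $0$.

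Part (b) therefore gives a Rydberg array with an isolated band of **any Chern number, a gap arbitrarily close to any prescribed $\Delta$, and arbitrarily small width**. The enlarged unit cell folds this band into a multiplet, and the width and Chern number refer to the whole multiplet.

*Edge states.* For a periodic finite-range Hamiltonian cut along a lattice direction, the signed number of edge branches crossing an energy in a bulk gap equals the total Chern number below that energy, up to an orientation convention [16, 17]. This number is a spectral flow, and is invariant under continuous deformations that preserve the bulk gap. The tail of Eq. (1) beyond a large distance has arbitrarily small norm, so the statement extends to the full interaction. The arrays above thus carry $|C|$ net chiral edge modes.

Small systems can be given an ideal edge dispersion. Place the sites $z_j\in\mathbb C$ on two concentric regular $q$-gons. The Landau orbitals $\chi_m(z_j)=z_j^me^{-|z_j|^2/4}$ with $0\le m<q$ are orthogonal by rotational symmetry. Define $h\chi_m=m\Omega\chi_m$ with $\Omega>0$, and $h=\Delta$ on their orthogonal complement. Every superposition of the $\chi_m$ then rotates by $2\pi/q$ in each time interval $2\pi/(q\Omega)$, without broadening.

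The same system has fractional edge states, by the argument of Kapit and Mueller [18]. For $N_e$ excitations, consider

$$\Psi=S(z_1,\dots,z_{N_e})\prod_{a<b}(z_a-z_b)^2\,e^{-\sum_a|z_a|^2/4},\tag{5}$$

where $S$ is a symmetric homogeneous polynomial of degree $d\le q-2N_e+1$. This state contains only the orbitals $\chi_m$ and vanishes on double occupancy. It is therefore an exact hard-core eigenstate with energy $\Omega[N_e(N_e-1)+d]$. Its multiplicity is the number of partitions of $d$ into at most $N_e$ parts, which is the edge counting of the bosonic Laughlin state [19].

For large $\Delta$, these are the lowest levels of $\hat h$ with $N_e$ excitations. Indeed, a hard-core state that avoids the energy $\Delta$ is a Gaussian times a symmetric polynomial of degree below $q$ in each variable. Setting $z_1=z_2$ leaves degrees at most $2q-2$. The result vanishes on all $2q$ sites in each variable, and hence identically. By symmetry, the polynomial is divisible by $\prod(z_a-z_b)^2$.

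Ten sites with two excitations already give the multiplicities $1,1,2$. By part (c), a Rydberg array reproduces these dynamics to any accuracy for any prescribed number of revolutions.

*Robustness.* Removing or displacing finitely many atoms per period of an edge is a finite-rank perturbation at each edge momentum. It leaves the net number of edge modes unchanged.

The array can also be designed to tolerate any fraction $p<1$ of empty sites. Take $h$ with spectrum closer than $(1-p)\Delta/2$ to $\{-\Delta,0\}$. Replace each site by a group of $q$ sites, with matrix elements $h_{ij}/q$ between all members of groups $i$ and $j$. Let vacancies, in a pattern of arbitrary period, leave a fraction $x_i\ge1-p$ of each group.

On the uniform superpositions within the groups, the Hamiltonian is now $\sqrt x\,h\sqrt x$, and on their complement it is zero. For $E=-(1-p)\Delta/2$,

$$\sqrt x\,h\sqrt x-E=\sqrt x\,(h-E/x)\sqrt x.$$

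This is invertible, because all $E/x_i$ lie in the interval $[-\Delta/2,E]$ inside the gap of $h$. Deforming $x$ to 1 shows that the Chern number is unchanged. Deleting sites only replaces the error matrices in Appendices C and D by submatrices, so one array works for all such patterns. The auxiliary atoms must all be present, so this statement is not directly comparable with the tolerance of about 20% found in Ref. [2].

*Experimental requirements.* In the theorem, the number of auxiliary atoms grows as $\varepsilon\to0$. For a single excitation this growth is avoidable if each site is encoded in a pair of atoms and the array may be rescaled. Appendix F shows that $144N^2+18N$ atoms then realize any $N$-site target $H[K_*]$ to any accuracy, and that the order $N^2$ is optimal.

These numbers are large, and the construction uses widely separated length scales. A minimum distance can be restored by dilating the array and reducing $\mu$ accordingly, but this lowers all energies. We have not controlled finite lifetimes, or the van der Waals and static dipolar terms omitted from Eq. (1). We also do not match the tolerance to positional disorder reported in Ref. [2]. Our improvement concerns what the model can realize, and we do not propose an easier experiment.

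*Conclusion and outlook.* We have characterized the effective Hamiltonians that auxiliary atoms can generate in a planar dipolar array with homogeneous fields. They include every finite-range hopping model, and with it Chern bands and edge spectra of arbitrary design. It remains open how much of this freedom survives at realistic separations, and whether the many-body statement extends to the thermodynamic limit.

## Appendix A: Elimination of auxiliary atoms

We use the following form of the Feshbach–Schur reduction.

**Lemma 1.** Consider a sequence of bounded real symmetric matrices

$$K=\begin{pmatrix}K_0&B^T\\B&A\end{pmatrix},\qquad A^{-1}\to0,\quad A^{-1}B\to0,\quad K_0-B^TA^{-1}B\to K_*,\tag{A1}$$

with all limits in operator norm. Then $H[K]$ eventually satisfies Eq. (3) with $H_*=H[K_*]$. If the matrices are periodic with continuous Bloch matrices, and the negative bands of $A$ have total Chern number zero, it eventually satisfies (b) as well.

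*Proof.* Write $H[K]-E=F^\dagger(K+Z_E)F$, where $Z_E$ is bounded and on-site, and put $A_E=A+Z_E$. A Neumann series shows that $A_E^{-1}$, $A_E^{-1}B$ and $B^TA_E^{-1}$ tend to zero. Moreover,

$$B^TA_E^{-1}B-B^TA^{-1}B=-B^TA^{-1}Z_EA_E^{-1}B\to0.$$

The Schur complement $\Sigma_E=K_0+Z_E-B^TA_E^{-1}B$ thus tends to $K_*+Z_E$. Block inversion gives

$$(H[K]-E)^{-1}-(H_*-E)^{-1}\oplus0\to0,$$

uniformly on compact sets outside the spectrum of $H_*$.

For real $E$ in such a set, $K+Z_E=U^\dagger(\Sigma_E\oplus A_E)U$, with $U$ block triangular and unit diagonal. We deform $U$ and $F$ to the identity through invertible matrices, and then $\Sigma_E$ to $K_*+Z_E$ and $A_E$ to $A$. The gap never closes. The Chern number below $E$ is therefore that of $H_*$ plus that of the negative bands of $A$. ∎

We can already prove necessity in (a). Put $G=(H-i)^{-1}$ and $Y=i-Z-iF^\dagger F$. Then

$$[F^\dagger(T-i)F]^{-1}=(1+GY)^{-1}G.$$

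Let $K_*$ be the Hermitian matrix with $H_*=H[K_*]$. The same identity holds for $K_*$ and $H_*$. Since $Y$ is bounded and on-site, Eq. (3) implies $(T-i)^{-1}-(K_*-i)^{-1}\oplus0\to0$. The first term is symmetric under transposition. Hence $K_*$ is symmetric, and therefore real.

## Appendix B: Multipoles with prescribed couplings

Let $T_s$ be the restriction of $T$ to the sites, and let $D$ be $T_s-K_*$ truncated at a large distance. The discarded part has arbitrarily small norm, because $R^{-3}$ is summable in the plane. We label the Cartesian unit dipoles on the sites by $\nu$.

Choose $c$ larger than all absolute row sums of $T_s-K_*$. Then $D+c$ is a positive diagonal matrix plus the sum over pairs of $|D_{\nu\nu'}|(e_\nu\pm e_{\nu'})(e_\nu\pm e_{\nu'})^T$, where the sign is that of $D_{\nu\nu'}$. Thus

$$D+c=\Gamma^T\Gamma,\tag{B1}$$

where each row of the real matrix $\Gamma$ involves at most two sites. We give each row $\alpha$ its own unoccupied point $\zeta_\alpha$ near these sites, periodically if the sites are periodic.

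Let $\partial=(\partial_x-i\partial_y)/2$. A *multipole* at $\zeta$ is a functional on real functions of the form

$$\sigma f=\operatorname{Re}\sum_{m=1}^nc_m\frac{\partial^mf(\zeta)}{m!}.$$

Its interaction with another multipole is $\langle\sigma,\sigma'\rangle=\sigma_z\sigma'_{z'}|z-z'|^{-1}$. A dipole $\mathbf p\cdot\nabla$ is the case $n=1$, and two dipoles interact as $\mathbf p^TT\mathbf p'$.

**Lemma 2.** For every $\eta>0$ there are multipoles $\sigma_\alpha$ at $\zeta_\alpha$, periodic with an enlarged unit cell in the periodic case, such that the matrices $\langle\sigma_\alpha,\nu\rangle-\Gamma_{\alpha\nu}$ and $\langle\sigma_\alpha,\sigma_\beta\rangle_{\alpha\ne\beta}$ have norm at most $\eta$.

*Proof.* Fix $r$ larger than the range of $\Gamma$ and different from all distances among the sites and the points $\zeta_\alpha$. Put $\|\sigma\|=\sum_m|c_m|r^{-m}$.

*Near couplings.* Let $\sigma'_1,\dots,\sigma'_q$ be linearly independent multipoles at points with $0<|z'-\zeta|<r$. We claim that the numbers $\langle\sigma,\sigma'_k\rangle$ can be prescribed freely with $\|\sigma\|\le\delta$, for any $\delta>0$. The argument is of Runge type.

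If the claim fails, the attainable vectors form a proper symmetric convex subset of $\mathbb R^q$, which lies in a slab. The potential $\Phi$ of some nontrivial real combination of the $\sigma'_k$ then obeys $|\sigma\Phi|\le\text{const}\,\|\sigma\|$ for all $\sigma$. Setting $\zeta=0$, it follows that the series $\sum_m\partial^m\Phi(0)z^m/m!$ converges for $|z|<r$.

This series is $\Phi$ with $\bar z$ set to zero. We compute it from

$$|z-z'|^{-1}=|z'|^{-1}(1-z/z')^{-1/2}(1-\bar z/\bar z')^{-1/2}.$$

A multipole of highest order $j\ge1$ at $z'$ contributes a term that diverges as $(1-z/z')^{-j-1/2}$. Its $\bar\partial$ terms diverge only with exponent $-1/2$ and cannot cancel this. Take a nearest point $z'$ at which the combination is nonzero. All other points contribute bounded terms on the segment $[0,z']$. The series is thus unbounded as $z\to z'$, which contradicts $|z'|<r$.

*Far couplings.* If a fixed multipole $\sigma'$ lies at distance $R>r$, or a translate $\tilde\sigma$ of $\sigma$ lies at distance $R\ge3r$, then

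$$|\langle\sigma,\sigma'\rangle|\le\text{const}\,\|\sigma\|R^{-3},\qquad|\langle\sigma,\tilde\sigma\rangle|\le\text{const}\,\|\sigma\|^2R^{-3},\tag{B2}$$

with constants independent of $\sigma$. To see this, treat $z,\bar z,z',\bar z'$ as independent variables. Each multipole contains at least one derivative. The differentiated kernel is analytic and $O(R^{-3})$ when the variables of $\sigma$, and in the second case also those of $\tilde\sigma$, range over discs of radius $r$. Here we use that the distances exceeding $r$ are bounded away from $r$. Cauchy's estimate gives Eq. (B2).

*Construction.* Enlarge the unit cell until equivalent points are at least $3r$ apart. Treat the $N_\zeta$ inequivalent points $\zeta_\alpha$ in turn. At each, prescribe the couplings $\Gamma_{\alpha\nu}$ to the sites within distance $r$, and zero coupling to the nonzero multipoles already placed within distance $r$.

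By Eq. (B2), we can take $\|\sigma_\alpha\|$ so small that its remaining couplings to sites, earlier multipoles and its own translates have absolute sum below $\eta/N_\zeta$. Both error matrices then have absolute row and column sums at most $\eta$, which bounds their norms. ∎

## Appendix C: Realization of the multipoles by rings

In this appendix we allow *local potentials*, meaning arbitrary real symmetric $2\times2$ diagonal blocks added to $T$. The sites receive the potential $c$.

Let $n$ be the largest order among the $\sigma_\alpha$. Around each $\zeta_\alpha$ we place $M>2n+1$ atoms at radius $\rho$ and angles $\theta_l=2\pi l/M$. Consider tangential dipoles with amplitudes

$$u_l=1+\operatorname{Re}\sum_{m=1}^n\frac{c_m\rho^{\,n+1-m}}{im}e^{-im\theta_l}=1+O(\rho).$$

They act on a function as $\sum_lu_l\rho^{-1}\partial_\theta f$. Expand $f$ about the center to degree $n+1$. On this Taylor polynomial, the sum equals $M$ times the angular average, since $M>2n+1$. The constant in $u_l$ drops out, and $e^{-im\theta}$ selects $im\rho^m[\partial^mf/m!+O(\rho^2)]$. The Taylor remainder has gradient $O(\rho^{n+1})$. The normalized mode $v=u/|u|$ therefore acts as

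$$g\,[\sigma_\alpha f+O(\rho)],\qquad g=\sqrt M\rho^n.\tag{C1}$$

The error is uniform in $M$ and involves only derivatives of $f$ of orders $1$ to $n+2$.

We next make $v$ an isolated eigenmode. Two tangential dipoles interact with strength $-\omega_{ll'}$, where

$$\omega_{ll'}=\frac{1+\cos^2[(\theta_l-\theta_{l'})/2]}{R_{ll'}^3}\ge\frac1{8\rho^3}.$$

Choose the tangential diagonal entry of each potential to be $\sum_{l'\ne l}\omega_{ll'}u_{l'}/u_l$. For small $\rho$, the tangential block $L$ then satisfies

$$y^TLy=\sum_{l<l'}\frac{\omega_{ll'}}{u_lu_{l'}}(y_lu_{l'}-y_{l'}u_l)^2\ge\frac M{32\rho^3}\big[|y|^2-(v\cdot y)^2\big].$$

We used Lagrange's identity, $0<u_lu_{l'}\le2$, and $|u|^2\ge M/2$.

Choose the off-diagonal entry of each potential to cancel the radial field of $v$, and make the radial entry sufficiently large. The full matrix $\Lambda$ of the ring then obeys

$$\Lambda v=0,\qquad\Lambda\ge\frac M{64\rho^3}(1-vv^T).$$

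Finally, add the potential $g^2$ to every ring atom.

Let $A$ be the matrix of all rings, including their mutual interactions, and let $B$ be their coupling to the sites. Put $W=\bigoplus_\alpha(\Lambda_\alpha+g^2)^{-1/2}$. By Eq. (C1), $Wv_\alpha$ acts as $\sigma_\alpha+O(\rho)$. For a unit vector $y\perp v_\alpha$ on the same ring, the magnitudes of the dipoles in $Wy$ sum to at most $\sqrt M\,|Wy|\le8\rho^{3/2}$.

Every block of $WAW$ between different rings, and every block of $WB$, thus differs from the corresponding multipole coupling by $O(\rho R^{-3})$. Summing over distances and using Lemma 2, we obtain

$$WAW=1+O(\eta)+O(\rho),\qquad WB=\begin{pmatrix}\Gamma\\0\end{pmatrix}+O(\eta)+O(\rho).$$

Only the constants in $O(\rho)$ depend on the multipoles. Consequently $A\ge g^2/2$, $\|A^{-1}B\|=O(1/g)$, and

$$B^TA^{-1}B=(WB)^T(WAW)^{-1}WB=\Gamma^T\Gamma+O(\eta)+O(\rho).\tag{C2}$$

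We take $M=\lceil\rho^{-2n-2}\rceil$, so that $g\ge1/\rho$. By Eq. (B1), $T_s+c-\Gamma^T\Gamma$ equals $K_*$ up to the truncated tail. Choosing first the truncation, then $\eta$, and then $\rho$, we satisfy Eq. (A1). Since $A>0$, all of Lemma 1 applies.

## Appendix D: Replacement of the local potentials by dimers

Fix an array with local potentials, and call its atoms *hosts*. At displacement $s\mathbf n$ from a host, center a pair of atoms with axis $\mathbf m$ and length $\kappa s^2$. Here $\mathbf n$ and $\mathbf m$ are unit vectors. The matrix of this dimer and its coupling to the host are

$$A_d=\frac1{\kappa^3s^6}\begin{pmatrix}0&T(\mathbf m)\\T(\mathbf m)&0\end{pmatrix},\qquad B_d=\frac1{s^3}\begin{pmatrix}T(\mathbf n)\\T(\mathbf n)\end{pmatrix}+O(s^{-2}).$$

As $s\to0$, it induces the potential

$$-B_d^TA_d^{-1}B_d\to-2\kappa^3\,T(\mathbf n)T(\mathbf m)^{-1}T(\mathbf n).$$

Let $\mathbf e_1,\mathbf e_2$ be the principal axes of the desired potential. We use four dimers:

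| $\mathbf n$ | $\mathbf m$ | induced potential divided by $\kappa^3$ |
|---|---|---|
| $\mathbf e_1$ | $\mathbf e_1$ | $\operatorname{diag}(4,-2)$ |
| $\mathbf e_2$ | $\mathbf e_2$ | $\operatorname{diag}(-2,4)$ |
| $-\mathbf e_1$ | $\mathbf e_2$ | $\operatorname{diag}(-8,1)$ |
| $-\mathbf e_2$ | $\mathbf e_1$ | $\operatorname{diag}(1,-8)$ |

These matrices span the diagonal matrices and sum to zero with weights $7,7,2,2$. Every diagonal matrix is therefore a combination of them with strictly positive weights $\kappa^3$.

The couplings between different dimers have total norm $O(s^{-3})$. They change the inverse of the dimer block by $O(s^9)$, and the induced terms by $O(s^3)$. Couplings to other hosts have norm $O(1)$ and are absorbed in the error of $B_d$. Thus Eq. (A1) holds, with $\|A^{-1}\|=O(s^6)$ and $\|A^{-1}B\|=O(s^3)$.

Switching off the couplings between dimers keeps $A$ invertible and makes it independent of momentum. Its negative bands therefore have Chern number zero. Applying Lemma 1 to the array of Appendix C completes the proof of (a) and (b).

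## Appendix E: Several excitations

We treat the two steps separately, and (c) follows by the triangle inequality. In each step, $P$ projects onto the states in which the atoms to be eliminated are unexcited, $Q=1-P$, and $\hat H_*$ is the target of that step. It suffices to find maps $J$ on the range of $P$ with

$$J-P\to0,\qquad\hat HJ-J\hat H_*\to0,\tag{E1}$$

because Duhamel's formula gives $\|e^{-i\hat H\tau}J-Je^{-i\hat H_*\tau}\|\le|\tau|\,\|\hat HJ-J\hat H_*\|$.

*Rings.* Put $A'=F^\dagger AF+Z$, which is eventually positive, and $B'=F^\dagger BF$. Then

$$\hat H=\hat H_0+\hat A'+\sum_\nu(a_\nu^\dagger b_\nu+\text{h.c.}).$$

Here $\hat H_0$ is a fixed operator on the sites, $b_\nu$ removes an excitation from one of the finitely many site states, and $a_\nu^\dagger$ creates the column $B'_\nu$.

A positive matrix defines a positive operator also for hard-core bosons. The inequality $B'_\nu B_\nu'^\dagger\le(B_\nu'^\dagger A'^{-1}B'_\nu)A'$ thus gives $a_\nu^\dagger a_\nu\le\text{const}\,\hat A'$. Likewise, $\hat A'\ge\|A'^{-1}\|^{-1}Q$. Setting $X=\hat A'^{-1/2}$ on the range of $Q$, we find that $X\to0$ while $Xa_\nu^\dagger$ stays bounded. Therefore $X(\hat H-i)X=Q+o(1)$, and $X\hat HP$ is bounded.

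It follows that $[Q(\hat H-i)Q]^{-1}$ and $[Q(\hat H-i)Q]^{-1}Q\hat HP$ tend to zero. The Schur complement is

$$\hat H_0-i-\sum_{\nu\nu'}(B'^\dagger A'^{-1}B')_{\nu\nu'}b_\nu^\dagger b_{\nu'}+o(1)\to\hat H_*-i,$$

because $Q\hat HP$ creates exactly one ring excitation. Block inversion gives $(\hat H-i)^{-1}-(\hat H_*-i)^{-1}\oplus0\to0$. Hence $J=(\hat H-i)^{-1}(\hat H_*-i)P$ satisfies Eq. (E1).

*Dimers.* The Hilbert space now has fixed finite dimension. Group each host with its four dimers and write $\hat H=\sum_j\hat H_j+V$, where $\hat H_j$ is the exchange within group $j$. As $s\to0$, $V$ has a finite limit $V_0$. Also $\sum_j\hat H_j=s^{-6}\hat A_0+O(s^{-3})$, where $\hat A_0$ describes exchange within the dimers.

Let $A_j,B_j$ be the Cartesian blocks of group $j$. Define $J_j$ to fix the empty state and to send a host excitation $x$ to $(x,-F^{-1}A_j^{-1}B_jFx)$. Then

$$\hat H_jJ_jx=(-F^\dagger B_j^TA_j^{-1}B_jFx,\,0),$$

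which tends to the action of the desired potential. Thus $J_0=\bigotimes_jJ_j$ obeys $J_0\to P$ and $\hat HJ_0\to\hat H_*P+QV_0P$.

The last term produces states with exactly one excited dimer atom, on which $\hat A_0$ is invertible. The map $J=J_0-s^6\hat A_0^{-1}QV_0P$ cancels it and satisfies Eq. (E1). This completes the proof of the theorem. ∎

## Appendix F: Number of atoms

Replace each of the $N$ sites by two atoms separated by $\ell\mathbf e_x$, each with potential $T(\ell\mathbf e_x)+c\ell^2/2$. The antisymmetric states of the pair encode the site. Their on-site block is $c\ell^2/2$, and they act as quadrupoles $\frac\ell{\sqrt2}[\partial_x\,\mathbf p\cdot\nabla+O(\ell^2)]$. The symmetric states have an invertible block of order $\ell^{-3}$.

Let $T'$ be the interaction matrix of the $2N$ quadrupoles $\partial_x\,\mathbf p\cdot\nabla$. For large $c$, put $\Gamma=(T'+c-K_*)^{1/2}$. We place $2N$ multipoles in turn, with couplings $\Gamma$ to the quadrupoles and zero coupling to earlier nonzero multipoles. Each must satisfy $q\le4N-1$ conditions.

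Order $n\le q$ suffices. At fixed $\bar z$, the derivatives $\partial\Phi_k$ of the $q$ potentials are linearly independent over $\mathbb C$. For different locations, this follows from their singularities, as in Appendix B. At one site, the quadrupoles span $(\partial+\bar\partial)\partial$ and $(\partial+\bar\partial)\bar\partial$, whose singularities have different orders.

The Wronskian of the $\partial\Phi_k$ in $z$ is thus a nonzero analytic function of $(z,\bar z)$, and is nonzero at some point $\zeta$ of the plane. There the vectors $(\partial^m\Phi_k)_k$ with $1\le m\le q$ form a basis of $\mathbb C^q$, so the conditions can be solved exactly.

We now use rings with $M=8N$ atoms. Equation (C2) holds with $\eta=0$, since its derivation did not require large $g$. At fixed small $\rho$, shrink the array so that $T$ is multiplied by $2/\ell^2$, and multiply the potentials by the same factor.

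Treat the rings and the symmetric states as auxiliary. Their block has inverse $\frac{\ell^2}2[A^{-1}\oplus0+O(\ell^3)]$, and their coupling to the encoded sites is $O(1/\ell)$. As $\ell\to0$, Eq. (A1) therefore holds with limit $T'+c-B^TA^{-1}B=K_*+O(\rho)$. Replacing all potentials by dimers gives a total of $9(2N+16N^2)=144N^2+18N$ atoms.

Conversely, with $N_{\rm at}$ atoms the block of $(H-i)^{-1}$ on the site states is a semialgebraic function of $2N_{\rm at}$ coordinates. The closure of its image has dimension at most $2N_{\rm at}$. To contain the resolvents of all $H[K_*]$, it must have dimension at least $N(2N+1)$. Hence $N_{\rm at}\ge N^2+N/2$.
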